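\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\DHL}{\operatorname{DHL}}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}

\title{A short route to the Polymath bounds\\ for intervals containing many primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $H_m=\liminf_{n\to\infty}(p_{n+m}-p_n)$. The main theorem of the Polymath8b project consists of thirteen bounds on these quantities. They include $H_1\le 246$ unconditionally and $H_1\le6$ on the generalized Elliott--Halberstam conjecture (GEH). We give a simpler proof of all thirteen. The bound $246$ comes from one explicit test function and ten values of an elementary function. The bound $6$ comes from a linear polynomial and the fact that three signs cannot sum to zero. The bounds that use long tuples come from a few lines of calculus. On GEH the argument also gives $H_2\le246$, in place of $252$.
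\end{abstract}

\section{Introduction}

Let $p_1<p_2<\cdots$ be the primes, and for $m\ge1$ put
\[ H_m:=\liminf_{n\to\infty}(p_{n+m}-p_n). \]
Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{gpy} showed that the Elliott--Halberstam conjecture (EH) implies $H_1\le16$. Zhang \cite{zhang} proved that $H_1$ is finite. Maynard \cite{maynard} and, independently, Tao proved that every $H_m$ is finite, and Maynard obtained $H_1\le600$. The Polymath project then established the following result.

\begin{theorem}[Polymath \cite{pm8b}]\label{main}
There is an effective absolute constant $C$ for which the following bounds hold.

\medskip\noindent
\begin{tabular}{lll}
Unconditionally: & (i) $H_1\le246$; & (ii) $H_2\le398\,130$;\\
& (iii) $H_3\le24\,797\,814$; & (iv) $H_4\le1\,431\,556\,072$;\\
& (v) $H_5\le80\,550\,202\,480$; & (vi) $H_m\le Cm\,e^{(4-28/157)m}$ for $m\ge1$.\\[3pt]
On EH: & (vii) $H_2\le270$; & (viii) $H_3\le52\,116$;\\
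& (ix) $H_4\le474\,266$; & (x) $H_5\le4\,137\,854$;\\
& (xi) $H_m\le Cm\,e^{2m}$ for $m\ge1$.\\[3pt]
On GEH: & (xii) $H_1\le6$; & (xiii) $H_2\le252$.
\end{tabular}
\end{theorem}

Several of these numbers have since been lowered. Stadlmann \cite{stadlmann} proved $H_1\le240$, and smaller values, including $186$ \cite{openai}, have been reported; see \cite{lima} for a list. The proofs of $240$ and $186$ just cited need equidistribution beyond the Bombieri--Vinogradov theorem, as well as machine computation.

The work closest to ours is that of Roeling \cite{roeling} and Lewulis \cite{lewulis}. They keep the known sieve criteria and evaluate test functions of product type by Fourier or Laplace inversion, with computer certification. Both improve (ii)--(v), by more than we do here. Lewulis also reports that a product times a quartic polynomial suffices for the $54$-dimensional inequality behind (vii). We know of no earlier proof of (xii) other than the original one.

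Our aim is a short proof of the whole of Theorem \ref{main}. It differs from that of \cite{pm8b} in four ways.
\begin{enumerate}
\item \emph{The sieve.} One inequality replaces four variational criteria. GEH is applied directly to divisor sums, so neither the almost-primality estimate nor the combinatorial identity of \cite[\S4]{pm8b} is needed.
\item \emph{Large dimension.} We average over the size $L$ of the simplex with weight $e^{-L}$. This makes the variables exactly independent, and no concentration estimate or numerical integration remains. The result is strong enough that no search for narrow tuples is needed.
\item \emph{Medium dimension.} The original proof solves large eigenvalue problems for symmetric polynomials of degree up to $27$, and reports two weeks of computation for (i). We use a sum of four exponentials and a polynomial of degree at most two. Poisson summation reduces each of the two required inequalities to ten terms and a crude tail bound.
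\item \emph{Dimension three.} The original proof uses a piecewise cubic function on sixty polytopes, with constraints on its marginals. We use $4-3u-3v$ on one triangle. It narrowly fails the usual test, but the sum of squares on which that test rests has a positive lower bound, for a reason of parity.
\end{enumerate}

No result of \cite{pm8b} is assumed, but we borrow ideas from it and from elsewhere. The sieve weights are those of Maynard and Tao, and their Fourier analysis follows \cite{gt,pm8b}. From \cite{pm8b} we take the enlargement of the simplex, the averaging over residue classes for smooth moduli, and the tuple in Section \ref{tuples}. That paper also averages $L$ over a short interval, and it raises the possibility of exploiting translates that contain no prime. The profile in Section \ref{large} is Maynard's. The form ``product times polynomial'', the Laplace transform and the monotonicity argument in Section \ref{poisson} all appear in \cite{lewulis}. The passage to complementary divisors in Section \ref{three} is classical, and its use there was suggested by Bombieri's asymptotic sieve \cite{bombieri}.

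\subsection{Organization of the paper}

Section \ref{dist} collects the arithmetic input, and Section \ref{outline} states the intermediate results. Sections \ref{sieve} and \ref{var} develop the sieve. Section \ref{large} treats long tuples, and Section \ref{small} treats tuples of length $54$, $50$ and $3$. Section \ref{tuples} supplies the tuples and deduces Theorem \ref{main}.

\subsection{Notation}

The parameter $x$ tends to infinity, and tuples and test functions do not depend on it. We write $\log_x n=\log n/\log x$. The functions $\mu,\Lambda,\tau,\varphi$ have their usual arithmetic meanings, and $\star$ is Dirichlet convolution. For functions on $[0,\infty)$, the symbol $*$ is additive convolution and $\widehat f(s)=\int_0^\infty f(t)e^{-st}\,dt$. We put
\[ a\cR_k:=\{t\in[0,\infty)^k: t_1+\dots+t_k\le a\},\qquad F^{(i)}:=\int_0^\infty F\,dt_i . \]

\section{Distribution estimates}\label{dist}

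For a finitely supported sequence $\alpha$ and $(a,q)=1$, let
\[ \Delta(\alpha;a,q):=\sum_{n\equiv a\ (q)}\alpha(n)-\frac1{\varphi(q)}\sum_{(n,q)=1}\alpha(n). \]
We say that $\alpha$ has \emph{level} $\vartheta$ if $\sum_{q\le x^\vartheta}\max_a|\Delta(\alpha;a,q)|\ll_A x\log^{-A}x$ for every $A$. We call $\alpha$ \emph{divisor-bounded} if $\alpha(n)\ll(\tau(n)\log x)^{O(1)}$. The Bombieri--Vinogradov theorem \cite[Ch.~17]{ik} says that $\Lambda\one_{[x,2x]}$ has every level $\vartheta<1/2$. The two conjectures in Theorem \ref{main} are as follows.

\begin{claim}[EH]
The sequence $\Lambda\one_{[x,2x]}$ has every level $\vartheta<1$.
\end{claim}

\begin{claim}[GEH]
Fix $\varepsilon>0$. Let $\alpha,\beta$ be divisor-bounded and supported on $[N,2N]$ and $[M,2M]$, where $N,M\gg x^\varepsilon$ and $NM\asymp x$. Suppose that $\beta$ satisfies the Siegel--Walfisz condition
\[ \Delta(\beta\one_{(\cdot,r)=1};a,q)\ll_A\tau(qr)^{O(1)}M\log^{-A}x \]
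for all $q,r,A$ and $(a,q)=1$. Then $\alpha\star\beta$ has every level $\vartheta<1$.
\end{claim}

The next theorem is needed only for part (vi), whose exponent comes from it.

\begin{theorem}[Polymath8a \cite{pm8a}]\label{mpz}
Fix $\varpi,\delta>0$ with $600\varpi+180\delta<7$, and let $P$ be the product of the primes up to $x^\delta$. Then, uniformly for $(a,P)=1$,
\[ \sum_{q\mid P,\ q\le x^{1/2+2\varpi}}|\Delta(\Lambda\one_{[x,2x]};a,q)|\ll_A x\log^{-A}x. \]
\end{theorem}

We also use Shiu's bound \cite{shiu}. For fixed $C,\varepsilon>0$, an interval $I\subset[x/2,3x]$, $q\le|I|x^{-\varepsilon}$ and $(a,q)=1$, it gives
\begin{equation}\label{shiu}
\sum_{n\in I,\ n\equiv a\ (q)}\tau(n)^C\ll\frac{|I|}{\varphi(q)}\log^{O_C(1)}x .
\end{equation}
By \eqref{shiu} and Cauchy--Schwarz, a weight $\tau(q)^{O(1)}$ may be inserted in any of the above sums over $q$.

\begin{lemma}\label{geh}
Assume GEH. Then EH holds. Moreover, if $\alpha$ is divisor-bounded and supported on $[1,x^{1-\varepsilon}]$ for a fixed $\varepsilon>0$, then $(\alpha\star1)\one_{[x,2x]}$ has every level $\vartheta<1$.
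\end{lemma}

\begin{proof}
With subscripts denoting truncation at $x^{1/3}$, Vaughan's identity on $[x,2x]$ reads
\[ \Lambda=\mu_\le\star\log-(\mu_\le\star\Lambda_\le)\star1+(\mu_>\star1)\star\Lambda_> . \]
So it suffices to treat $(\alpha\star\beta)\one_{[x,2x]}$ with $\alpha$ as in the statement and $\beta\in\{1,\log,\Lambda_>\}$, where in the last case $\alpha$ vanishes below $x^{1/3}$.

Decrease $\varepsilon$ so that $\varepsilon<\min(1/3,1-\vartheta)$. When $\beta$ is $1$ or $\log$, the part of $\alpha$ below $x^\varepsilon$ contributes $O(x^{\varepsilon+o(1)})$ to each $\Delta$, which is acceptable. For the rest, cut both variables into intervals whose endpoints have ratio $1+\log^{-D}x$. GEH applies to each of the $O(\log^{2D+2}x)$ pairs of intervals whose product lies in $[x,2x]$; for $\beta=\Lambda_>$ this uses the Siegel--Walfisz theorem. The other pairs that meet $[x,2x]$ involve only integers within $O(x\log^{-D}x)$ of $x$ or $2x$. By \eqref{shiu} they contribute $O(x\log^{O(1)-D}x)$ in all, and $D$ is arbitrary.
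\end{proof}

\section{The key ingredients}\label{outline}

Integers $h_1<\dots<h_k$ form an \emph{admissible} tuple if they miss a residue class modulo each prime. Let $\DHL[k,j]$ be the assertion that, for every admissible $k$-tuple, there are infinitely many $n$ for which at least $j$ of the $n+h_i$ are prime. If $H(k)$ is the least diameter of an admissible $k$-tuple, then $\DHL[k,m+1]$ implies $H_m\le H(k)$. Theorem \ref{main} will follow from the next result.

\begin{theorem}\label{dhl}
Let $m\ge1$.
\begin{enumerate}
\item[(a)] $\DHL[k,m+1]$ holds if $k\ge e^{4m+1}$, and also if $k\ge1.3\,e^{600m/157+1}$. On EH it holds if $k\ge e^{2m+1}$.
\item[(b)] $\DHL[50,2]$ holds. EH implies $\DHL[54,3]$, and GEH implies $\DHL[50,3]$.
\item[(c)] GEH implies $\DHL[3,2]$.
\end{enumerate}
\end{theorem}

Fix an admissible tuple with $k\ge2$. Put $w=\log\log\log x$, $W=\prod_{p\le w}p$ and $B=\frac{\varphi(W)}W\log x$. Choose $n_0$ so that every $n_0+h_i$ is coprime to $W$, and define
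\[ \langle u,v\rangle:=\frac{B^kW}x\sum_{\substack{x\le n\le2x\\ n\equiv n_0\ (W)}}u(n)v(n),\qquad \|u\|^2:=\langle u,u\rangle . \]
Let $P_i(n)$ be $\log_x(n+h_i)$ if $n+h_i$ is prime, and $0$ otherwise.

A \emph{box function} is a product $F=F_1(t_1)\cdots F_k(t_k)$ of smooth compactly supported functions on $[0,\infty)$. We write $s_j(F)$ for the largest point in the support of $F_j$. To a finite sum $F$ of box functions we attach the weight
\begin{equation}\label{weight}
\lambda_F(n):=\sum_{d_j\mid n+h_j\ \forall j}\mu(d_1)\cdots\mu(d_k)\int_{t_j\ge\log_xd_j\ \forall j}F(t)\,dt .
\end{equation}
For a function of the variables $(t_j)_{j\ne i}$ we use the same definition with the index $i$ omitted. If $F$ is supported in $t_i<1$, then only $d_i=1$ contributes when $n+h_i\ge x$ is prime. Hence, apart from $O(1)$ values of $n$,
\begin{equation}\label{marg}
P_i\lambda_F=P_i\lambda_{F^{(i)}} .
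\end{equation}

\begin{theorem}[Asymptotics]\label{asym}
Let $F,G$ be box functions, and put $\sigma_j=s_j(F)+s_j(G)$.
\begin{enumerate}
\item[(a)] Let $F,G$ be functions of all $k$ variables. Then $\langle\lambda_F,\lambda_G\rangle\to\int FG$ if $\sum_j\sigma_j<1$. On GEH it is enough that $\sigma_i<1$ and $\sum_{j\ne i}\sigma_j<1$ for some $i$.
\item[(b)] Let $F,G$ be functions of $(t_j)_{j\ne i}$, and put $\sigma=\sum_{j\ne i}\sigma_j$. Then $\langle P_i\lambda_F,\lambda_G\rangle\to\int FG$ if $\sigma<1/2$, or if EH holds and $\sigma<1$. The same is true if $\sigma<1/2+2\varpi$ and all $s_j(F),s_j(G)<\delta$, with $\varpi,\delta$ as in Theorem \ref{mpz}.
\end{enumerate}
\end{theorem}

Part (c) of Theorem \ref{dhl} uses these asymptotics directly. Parts (a) and (b) use them through the following inequality.

\begin{theorem}[Variational inequality]\label{ineq}
Suppose that $\DHL[k,m+1]$ fails. Let $0<b\le a$ and $c>0$, and let $F\in L^2$ be supported on $a\cR_k\cap[0,c]^k$. Then
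\begin{equation}\label{JI}
\sum_{i=1}^k\int_{b\cR_{k-1}}(F^{(i)})^2\le m\int F^2
\end{equation}
in each of these cases:
\begin{enumerate}
\item[(a)] $a+b\le1/2$;
\item[(b)] $a=b$ and $600a+180c\le157$;
\item[(c)] EH holds and $a=b=1/2$;
\item[(d)] GEH holds, $a+b\le1$ and $c=1/2$.
\end{enumerate}
\end{theorem}

If $(\kappa a,\kappa b,\kappa c)$ satisfies one of these conditions, then a dilation gives \eqref{JI} with $m/\kappa$ in place of $m$. We call this \emph{scaling by $\kappa$}.

\section{Multidimensional sieve sums}\label{sieve}

This section proves Theorem \ref{asym}. Write $\tilde F_j(t)=\int_t^\infty F_j$.

\begin{lemma}\label{euler}
Let $F,G$ be box functions of $k$ variables. Then
\[ \sum\prod_{j=1}^k\frac{\mu(d_j)\mu(e_j)\tilde F_j(\log_xd_j)\tilde G_j(\log_xe_j)}{[d_j,e_j]}=\Big(\int FG+o(1)\Big)B^{-k}, \]
where the sum is over $d_j,e_j$ with $W,[d_1,e_1],\dots,[d_k,e_k]$ pairwise coprime. The same holds with denominators $\varphi([d_j,e_j])$.
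\end{lemma}

\begin{proof}
Extend $e^t\tilde F_j(t)$ and $e^t\tilde G_j(t)$ to smooth compactly supported functions on $\mathbb R$. Fourier inversion gives, for $t\ge0$,
\[ \tilde F_j(t)=\int f_j(\xi_j)e^{-z_jt}\,d\xi_j,\qquad \tilde G_j(t)=\int g_j(\xi_j')e^{-z_j't}\,d\xi_j', \]
where $z_j=1+i\xi_j$, $z_j'=1+i\xi_j'$, and $f_j,g_j$ decay rapidly. By absolute convergence, the sum is the integral against $\prod f_jg_j$ of
\[ \prod_{p>w}\Big(1+\frac1p\sum_j\big(p^{-(z_j+z_j')/\log x}-p^{-z_j/\log x}-p^{-z_j'/\log x}\big)\Big). \]
Put $E(z)=\prod_{p>w}(1-p^{-1-z/\log x})^{-1}$. Up to a factor $\prod_{p>w}(1+O(p^{-2}))=1+o(1)$, the last display equals $\prod_jE(z_j+z_j')/(E(z_j)E(z_j'))$. This remains true if $1/p$ is replaced by $1/(p-1)$.

The product is $O(\log^{3k}x)$, so we may restrict to $|\xi_j|,|\xi_j'|\le\sqrt{\log x}$. There the pole of $\zeta$ gives $E(z)=(1+o(1))B/z$. It remains to note that
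\[ \iint\frac{z_jz_j'}{z_j+z_j'}f_jg_j\,d\xi_j\,d\xi_j'=\int_0^\infty F_jG_j\,dt, \]
because $F_j(t)=\int z_jf_je^{-z_jt}\,d\xi_j$, and likewise for $G_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asym}]
(a) Expand both weights. For large $x$ the congruences on $n$ are compatible exactly when $W$ and the $[d_j,e_j]$ are pairwise coprime. They then have $x/(W\prod[d_j,e_j])+O(1)$ solutions. Lemma \ref{euler} evaluates the main term. The errors total $O(x^{\sum\sigma_j})$, which proves the first assertion.

On GEH, expand only the coordinates $j\ne i$. Then $n+h_i$ runs over a primitive class $a$ modulo $q=W\prod_{j\ne i}[d_j,e_j]$, and each $q$ arises $\tau(q)^{O(1)}$ times. The remaining factor is $(\alpha\star1)(n+h_i)$, where
\[ \alpha(r)=\sum_{[d,e]=r}\mu(d)\mu(e)\tilde F_i(\log_xd)\tilde G_i(\log_xe) \]
is divisor-bounded and supported on $r\le x^{\sigma_i}$. Its sum over the class is
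\[ \frac xq\sum_{(r,q)=1}\frac{\alpha(r)}r+\Delta\big((\alpha\star1)\one_{[x,2x]};a,q\big)+O\big(x^{o(1)}(1+x^{\sigma_i}/q)\big). \]
The first term gives the same main term as before. The other two are negligible after summing over $q$, by Lemma \ref{geh} and the conditions on the $\sigma_j$.

(b) We may replace $P_i(n)$ by $\Lambda(n+h_i)/\log x$, since there are only $O(x^{1/2})$ proper prime powers in the range. Expand the weights and define $q$ as above. The sum over each class has main term $(1+o(1))x/(\varphi(q)\log x)$, with the $o(1)$ independent of $q$. Lemma \ref{euler} in $k-1$ variables then gives the limit $\int FG$. The discrepancies are controlled by the Bombieri--Vinogradov theorem or by EH.

In the last case of (b), each $q$ divides $P$. Choose a primitive class modulo $P$ at random as follows. Modulo $W$ it is $n_0+h_i$. Modulo each prime $w<p\le x^\delta$ it is $h_i-h_j$, with $j\ne i$ chosen uniformly and independently. Any class modulo $q$ that occurs in our sum is the reduction of this random class with probability at least $\tau(q)^{-O(1)}$. So the errors are bounded by taking expectations in Theorem \ref{mpz}, with a weight $\tau(q)^{O(1)}$.
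\end{proof}

\section{Reduction to a variational inequality}\label{var}

\begin{proof}[Proof of Theorem \ref{ineq}]
Let $\Omega$ be the open set of $t\in(0,c)^k$ such that $\sum_jt_j<a$ and $\sum_{j\ne i}t_j<b$ for at least one $i$. Restricting $F$ to $\Omega$ leaves the left side of \eqref{JI} unchanged. It therefore suffices to prove
\begin{equation}\label{bil}
\sum_i\int\big(2F^{(i)}\psi_i-\psi_i^2\big)\le m\int F^2
\end{equation}
for all $F\in L^2(\Omega)$ and $\psi_i\in L^2(b\cR_{k-1}\cap[0,c]^{k-1})$, and then to take $\psi_i$ to be the restriction of $F^{(i)}$. Both sides of \eqref{bil} are continuous in $L^2$. So we may assume that $F$ and the $\psi_i$ are finite sums of box functions, each supported in the interior of the relevant region.

Take a tuple for which $\DHL[k,m+1]$ fails. Then $\sum_iP_i\le m+o(1)$, and so
\[ (m+o(1))\lambda_F^2\ge\sum_iP_i\lambda_F^2\ge\sum_iP_i\big(2\lambda_F\lambda_{\psi_i}-\lambda_{\psi_i}^2\big). \]
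Summing over $n$ and using \eqref{marg} gives \eqref{bil}, provided that Theorem \ref{asym} applies to every pair of boxes.

On the right we always have $\sigma<a+b$. This suffices in cases (a), (c) and (d), since GEH implies EH. It also suffices in case (b) if $a\le1/4$. If $a>1/4$ in case (b), take $\varpi$ just below $a-1/4$ and $\delta$ just below $c$.

On the left, cases (a)--(c) have $a\le1/2$, so $\sum\sigma_j<1$. In case (d), choose $i$ so that the first box of the pair has $\sum_{j\ne i}s_j<b$. Then $\sum_{j\ne i}\sigma_j<b+a\le1$ and $\sigma_i<2c=1$.
\end{proof}

\section{The case of large dimension}\label{large}

\begin{lemma}\label{exp}
Let $\rho\ge1$. Suppose that
\begin{equation}\label{hyp}
\sum_i\int(F^{(i)})^2\le M(L+\rho-1)\int F^2
\end{equation}
for every $L>0$ and every $F\in L^2(L\cR_k\cap[0,1]^k)$. Then $k<\rho e^{M+1}$.
\end{lemma}

\begin{proof}
Let $g(t)=\one_{[0,1]}(t)/(\rho+kt)$, and put $\beta=\int ge^{-t}\,dt$ and $Z=\int g^2e^{-t}\,dt$. Take $F=\one_{L\cR_k}\prod g(t_j)$, and integrate \eqref{hyp} against $e^{-L}\,dL$. With $S=\sum t_j$, the right side becomes
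\[ M\int(S+\rho)e^{-S}\prod_jg(t_j)^2\,dt=MZ^{k-1}\int(\rho+kt)g(t)^2e^{-t}\,dt=MZ^{k-1}\beta . \]
On the left, substitute $u=L-\sum_{j\ne i}t_j$ and apply Cauchy--Schwarz. This gives
\[ kZ^{k-1}\int_0^\infty\Big(\int_0^ug\Big)^2e^{-u}\,du\ge kZ^{k-1}\Big(\int_0^\infty\Big(\int_0^ug\Big)e^{-u}\,du\Big)^2=kZ^{k-1}\beta^2 . \]
Hence $M\ge k\beta\ge\int_0^1\frac{k(1-t)}{\rho+kt}\,dt>\log(k/\rho)-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dhl}(a)]
Suppose that $\DHL[k,m+1]$ fails, and apply Theorem \ref{ineq} with $a=b=L$ and $c=1$. Case (a), scaled by $1/(4L)$, gives \eqref{hyp} with $M=4m$ and $\rho=1$. Case (b), scaled by $157/(600L+180)$, gives it with $M=600m/157$ and $\rho=1.3$. On EH, case (c), scaled by $1/(2L)$, gives it with $M=2m$ and $\rho=1$. Now apply Lemma \ref{exp}.
\end{proof}

\section{The case of medium and small dimension}\label{small}

\subsection{Test functions in dimensions 54 and 50}

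Both dimensions use the profile
\[ g(t)=\sum_rg_re^{-rt}:=1+3e^{-2t}+8e^{-9t}+11e^{-38t}. \]
The remaining data are as follows.
\[
\begin{array}{c|ccccc}
k&f(u)&\ell&Q(u)&N&L_0\\\hline
54&1+u&\infty&2u/27&53&19/2\\
50&(13+20u+u^2)/20&2/3&(3u+\ell)/49&48&17/2
\end{array}
\]
In each case define
\begin{align*}
Y(v)&:=\iint_{0\le t_1,t_2\le v,\ \ t_1+t_2\le v+\ell}g(t_1)g(t_2)f(v-t_1)f(v-t_2)\,dt_1\,dt_2,\\
K&:=Y-4f^2*(tg^2)-(Qf^2)*g^2,\qquad\Phi:=(g^2)^{*N}*K,\\
Z(s)&:=\widehat{g^2}(s)=\sum_{r,r'}\frac{g_rg_{r'}}{s+r+r'} .
\end{align*}
Here $Z(1)=21.18037\ldots$ and $Z'(1)=-2.84780\ldots$.

\begin{lemma}\label{neg}
If an assertion of Theorem \ref{dhl}(b) is false, then the corresponding function $\Phi$ satisfies $\Phi(L)\le10^{-15}Z(1)^Nf(L)^2$ for all $L>0$.
\end{lemma}

\begin{proof}
Let $k=54$. Take $F=f(u)\prod g(t_j)$ on $L\cR_{54}$, where $u=L-\sum t_j$. Theorem \ref{ineq}(c), scaled by $1/(2L)$, gives $54\int(F^{(1)})^2\le4L\int F^2$. Here $Y=(f*g)^2$, so $\int(F^{(1)})^2=((g^2)^{*53}*Y)(L)$. On the right write $L=u+\sum t_j$, and use symmetry to replace $\sum t_j$ by $54t_1$. The inequality becomes $54\Phi(L)\le0$.

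Let $k=50$, and put $\Omega=(L+\ell)\cR_{50}\cap[0,L+\ell/2]^{50}$. Apply Theorem \ref{ineq} with $a=L+\ell$, $b=L$ and $c=L+\ell/2$. Use case (a), scaled by $1/(4L+2\ell)$, if $m=1$. Use case (d), scaled by $1/(2L+\ell)$, if $m=2$. Either way,
\[ \sum_i\int_{L\cR_{49}}(F^{(i)})^2\le(4L+2\ell)\int F^2\qquad(F\in L^2(\Omega)). \]
Let $\psi=f(u)\prod g(t_j)$ on $L\cR_{49}$, again with $u=L-\sum t_j$. Let $\psi_i$ be $\psi$ evaluated at $(t_j)_{j\ne i}$, and take $F=\one_\Omega\sum_i\psi_i$. Since $\int F^2=\sum_i\int F^{(i)}\psi_i$, Cauchy--Schwarz gives
\begin{equation}\label{dual}
\frac1{50}\int_\Omega\Big(\sum_i\psi_i\Big)^2\le(4L+2\ell)\int\psi^2 .
\end{equation}

We now enlarge $\Omega$ to all of $(L+\ell)\cR_{50}$. Where $t_i>L+\ell/2$, only $\psi_i$ can be nonzero, and the other variables sum to at most $1/3$. As $g^2\le529$, the left side of \eqref{dual} grows by at most
\[ \frac13f(L)^2\,\frac{(529/3)^{49}}{49!}<10^{-15}Z(1)^{48}f(L)^2 . \]
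Expanding the square, the enlarged left side equals
\[ \int(u+\ell)\psi^2+49\big((g^2)^{*48}*Y\big)(L). \]
Finally, $4L+2\ell-(u+\ell)=49Q(u)+4\sum t_j$. So subtracting the right side of \eqref{dual} from the last display leaves exactly $49\Phi(L)$.
\end{proof}

\subsection{Proof of Theorem \ref{dhl}(b)}\label{poisson}

We need only one $L$ that violates Lemma \ref{neg}, so we may sum over an arithmetic progression of values of $L$. Put
\[ s_j=1+\frac{ij}2,\qquad\omega_j=e^{ijL_0/2}\Big(\frac{Z(s_j)}{Z(1)}\Big)^N\qquad(j\in\mathbb Z). \]
The function $e^{-L}\Phi(L)$, extended by zero to $L<0$, is continuous and decays exponentially. Its Fourier transform is $(Z^N\widehat K)(1+iy)=O(|y|^{-N})$. Poisson summation gives
\begin{equation}\label{ps}
\frac{4\pi}{Z(1)^N}\sum_{L\in L_0+4\pi\mathbb Z}e^{-L}\Phi(L)=\widehat K(1)+2\operatorname{Re}\sum_{j\ge1}\omega_j\widehat K(s_j).
\end{equation}
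Under the conclusion of Lemma \ref{neg}, the left side is less than $10^{-12}$. We show that the right side exceeds $0.01$.

\medskip\noindent\emph{A formula for $\widehat K$.}
Split the integral defining $Y$ according to the sign of $v-t_1-t_2$, and call its absolute value $u$. In the negative part use $u$, $v-t_1$ and $v-t_2$ as variables. Then
\[ \widehat Y(s)=\int_0^\infty\!e^{-su}\Big(\int_0^\infty\! g(t)f(u+t)e^{-st}dt\Big)^2du+\int_0^\ell\! e^{-su}\Big(\int_0^\infty\! g(u+t)f(t)e^{-st}dt\Big)^2du . \]
Put $c_r=g_r\widehat f(s+r)$ and $C_0=\sum_rc_r$. Define $C_1$ and $C_2$ like $C_0$, with $f'$ and $f''$ in place of $f$. Taylor's formula for $f(u+t)$ gives
\begin{equation}\label{K}
\begin{split}
\widehat Y(s)&=\sum_{a,b=0}^2\binom{a+b}a\frac{C_aC_b}{s^{a+b+1}}+\sum_{r,r'}c_rc_{r'}\frac{1-e^{-\ell(s+r+r')}}{s+r+r'},\\
\widehat K(s)&=\widehat Y(s)+4Z'(s)\widehat{f^2}(s)-Z(s)\widehat{Qf^2}(s).
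\end{split}
\end{equation}
The exponential is absent when $\ell=\infty$. Polynomials are transformed by the rule $u^a\mapsto a!/s^{a+1}$.

\medskip\noindent\emph{The first ten terms.}
At $s=1$, the second line of \eqref{K} reads
\begin{align*}
73.80807-56.95616-17.25808&=-0.40617\qquad(k=54),\\
67.84741-51.40293-17.00734&=-0.56286\qquad(k=50).
\end{align*}
Table \ref{tab} lists the values for $j\le9$. They were obtained by direct substitution, carried out by hand to about six decimals. Each real and imaginary part is within $2\cdot10^{-4}$ of the value shown.

\begin{table}[ht]
\centering
\caption{The terms of \eqref{ps} with $j\le9$.}\label{tab}
\medskip
$\begin{array}{c|rr|rr}
\toprule
&\multicolumn{2}{c|}{k=54}&\multicolumn{2}{c}{k=50}\\
j&\omega_j&\widehat K(s_j)&\omega_j&\widehat K(s_j)\\
\midrule
0&1&-.4062&1&-.5629\\
1&.0785+.5344i&-.2172-.3800i&.1866+.5411i&-.0041-.3310i\\
2&-.1487-.0794i&-.8285+.0665i&-.1992-.0088i&-.6187+.0760i\\
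3&.0526+.0038i&-.5431+.4567i&.0540-.0440i&-.3276+.3552i\\
4&-.0173+.0012i&-.2799+.4890i&-.0102+.0234i&-.1368+.3311i\\
5&.0060-.0001i&-.1274+.4362i&.0010-.0096i&-.0483+.2743i\\
6&-.0021-.0004i&-.0403+.3716i&.0002+.0038i&-.0036+.2249i\\
7&.0007+.0004i&.0095+.3124i&-.0002-.0015i&.0203+.1853i\\
8&-.0002-.0002i&.0377+.2625i&.0001+.0006i&.0332+.1538i\\
9&.0000+.0001i&.0533+.2217i&.0000-.0003i&.0399+.1286i\\
\bottomrule
\end{array}$
\end{table}

The tabulated terms contribute $0.169\ldots$ to the right side of \eqref{ps} when $k=54$, and $0.028\ldots$ when $k=50$. Allowing for the stated error, both contributions exceed $0.025$.

\medskip\noindent\emph{The tail.}
Let $j\ge10$. For $r=0,2,9,38$ we have $|s_j+r|\ge5,5,10,39$ respectively. Coefficient by coefficient, $f\le1+u+u^2/20$ and $Q\le(1+4u)/50$. Hence, at $s_j$,
\[ \sum_r|c_r|\le2.2,\quad|C_1|\le2,\quad|C_2|\le0.2,\quad|\widehat{f^2}|\le0.3,\quad|\widehat{Qf^2}|\le0.02 . \]
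Also $|Z|\le21.2$ and $|Z'|\le2.85$. So \eqref{K} gives $|\widehat K(s_j)|\le1.5+2+3.5+0.5<8$.

Write $Z(1+iy)=\sum_Az_A/(A+iy)$, with all $A$ and $z_A$ positive. Then
\[ |Z(1+iy)|^2=\sum_{A,A'}\frac{z_Az_{A'}}{A+A'}\Big(\frac A{A^2+y^2}+\frac{A'}{A'^2+y^2}\Big) \]
decreases for $y\ge0$. At $j=10,12,20$ the ratio $|Z(s_j)|/Z(1)$ equals $0.829\ldots$, $0.802\ldots$ and $0.714\ldots$. It is always at most $50/j$, since $\sum z_A=529$. Therefore
\[ \sum_{j\ge10}|\omega_j|\le2(0.83)^{48}+8(0.81)^{48}+80(0.72)^{48}+\sum_{j\ge100}(50/j)^{48}<7\cdot10^{-4}. \]
The terms with $j\ge10$ thus change \eqref{ps} by less than $0.012$. Its right side exceeds $0.025-0.012>0.01$, as required.\qed

\subsection{Three dimensions: proof of Theorem \ref{dhl}(c)}\label{three}

Assume GEH. Suppose that for some admissible triple and all large $n$, at most one $n+h_i$ is prime. We construct functions $e_1,e_2,e_3$ and estimate $\|e_1+e_2+e_3\|^2$ in two incompatible ways.

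\medskip\noindent\emph{Step 1: the test functions.}
On the triangle $u,v\ge0$, $u+v\le1$, put $\psi=4-3u-3v$ and $M=\max(u,v)$. Set $\psi=0$ elsewhere. The sum $s=u+v$ has measure $s\,ds$, and $M/s$ is uniform on $[1/2,1]$. Also $\int\psi\,du=z+\frac32z^2$ with $z=1-v$. It follows that
\begin{equation}\label{four}
\begin{aligned}
\int(1+M)\psi^2&=\frac{31}{10},&\qquad\int\Big(\int\psi\,du\Big)^2dv&=\frac{23}{15},\\
\int(1+M)\psi&=\frac{23}{16},&\frac12\int M^2\psi&=\frac7{60}.
\end{aligned}
\end{equation}
Fix $0<\eta<1/6$. With $\rho=\eta+\max(t_2,t_3)$, the functions we have in mind are
\[ \psi_1=\psi(t_2/\eta,t_3/\eta),\qquad A_1=\psi_1\one_{t_1<1-\rho},\qquad R_1=\psi_1\one_{t_1<\rho}. \]

We smooth them as follows. Replace $\psi_1$ by a sum of nonnegative box functions $\beta_\nu(t_2,t_3)$, supported on small disjoint closed squares inside the open triangle. For each $\nu$ take a smooth $\chi_\nu\colon\mathbb R\to[0,1]$. It should equal $1$ up to a point slightly beyond the maximum of $\rho$ on the square, and vanish from a slightly larger point on, which is still below $2\eta$. From now on
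\[ \psi_1=\sum_\nu\beta_\nu,\qquad A_1=\sum_\nu\big(1-\chi_\nu(1-t_1)\big)\beta_\nu,\qquad R_1=\sum_\nu\chi_\nu(t_1)\beta_\nu . \]
These can be made as close in $L^2$ to the unsmoothed functions as we wish. Define $\psi_i,A_i,R_i$ for $i=2,3$ by permuting the variables, and put
\[ e_i:=\lambda_{A_i}-P_i\lambda_{\psi_i}. \]
Below, $\approx$ means that the ratio of the two sides tends to $1$ when we let $x\to\infty$, then remove the smoothing, and then let $\eta\to0$.

\medskip\noindent\emph{Step 2: each $e_i$ is a short divisor sum, up to sign.}
Let $N_i$ be the product of the distinct primes dividing $n+h_i$, and put $\epsilon_i(n)=\mu(N_i)=\pm1$. We claim that
\begin{equation}\label{refl}
\|e_i-\epsilon_i\lambda_{R_i}\|\to0 .
\end{equation}
Take $i=1$ and fix $\nu$. Put $U(t)=\int_t^\infty(1-\chi_\nu(1-t'))\,dt'$ and $V(t)=\int_t^\infty\chi_\nu$. Differentiation shows that $U(t)-V(1-t)+t$ is constant. Put $t=\log_xd$ and sum against $\mu(d)$ over $d\mid N_1$. In the sum involving $V$, replace $d$ by $N_1/d$. With $\delta=1-\log_xN_1$, this gives
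\[ \sum_{d\mid n+h_1}\mu(d)U(\log_xd)-\frac{\Lambda(n+h_1)}{\log x}=\epsilon_1\sum_{d\mid n+h_1}\mu(d)V(\log_xd+\delta). \]
Multiply by $\lambda_{\beta_\nu}$ and sum over $\nu$. Unless $n+h_1$ is a proper prime power, we obtain $e_1=\epsilon_1\lambda_{R_1(t_1+\delta,t_2,t_3)}$.

It remains to remove $\delta$. All our weights are $O(T)$, where $T=\prod_j\tau(n+h_j)$, and each fixed power of $T$ has mean $O(\log^{O(1)}x)$. If $|\delta|>\log^{-1/2}x$, then $n+h_1$ has a square factor $\gg\exp(\sqrt{\log x})$. There are $O(x\exp(-\frac12\sqrt{\log x}))$ such $n$, and they include those for which $n+h_1$ is a proper prime power. By Cauchy--Schwarz they contribute $o(1)$ to \eqref{refl}. For all other $n$, Taylor's formula gives
\[ \epsilon_1e_1-\lambda_{R_1}=\sum_{1\le a<D}\frac{\delta^a}{a!}\lambda_{\partial_1^aR_1}+O(T\log^{-D/2}x). \]
Each $\|\lambda_{\partial_1^aR_1}\|$ is bounded, by Theorem \ref{asym}(a) and $6\eta<1$. Taking $D$ large proves \eqref{refl}.

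\medskip\noindent\emph{Step 3: the norm of the sum.}
By \eqref{refl} and Theorem \ref{asym}(a),
\[ \|e_i\|^2\to\int R_i^2\approx\tfrac{31}{10}\eta^3 . \]
Our supposition gives $P_1P_2=0$, so
\[ \langle e_1,e_2\rangle=\langle\lambda_{A_1},\lambda_{A_2}\rangle-\langle\lambda_{A_1},P_2\lambda_{\psi_2}\rangle-\langle P_1\lambda_{\psi_1},\lambda_{A_2}\rangle . \]
A box of $A_1$ has $s_1+s_3<1-\eta$ and $s_2<\eta$. A box of $A_2$ or $\psi_2$ has $s_1+s_3<\eta$, and a box of $A_2$ has $s_2<1-\eta$. So Theorem \ref{asym} with $i=2$, together with \eqref{marg}, evaluates the first two terms. The third is symmetric to the second.

We have $A_1=\psi_1$ when $t_1\le\eta$, and $A_2=\psi_2$ when $t_2\le\eta$. Hence all three inner products tend to $\int\psi_1\psi_2\,dt_1dt_2dt_3\approx\frac{23}{15}\eta^3$. The other pairs are the same, and therefore
\begin{equation}\label{upper}
\|e_1+e_2+e_3\|^2\approx\Big(3\cdot\frac{31}{10}-6\cdot\frac{23}{15}\Big)\eta^3=\frac{\eta^3}{10}.
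\end{equation}

\medskip\noindent\emph{Step 4: three signs cannot cancel.}
Let $\mathcal S$ be the set of $n\in[x,2x]$ with $n\equiv n_0\ (W)$ for which no $n+h_i$ has a prime factor $\le x^\eta$. We use the fundamental lemma of the sieve \cite[Theorem 2.5]{hr} in the following form. Delete from $X$ consecutive integers three classes modulo each prime in a subset of $(3,z]$. Then $(1+o(1))X\prod(1-3/p)$ integers remain, uniformly as $\log X/\log z\to\infty$.

Let $d$ be $1$ or a prime in $(x^\eta,x^{2\eta}]$. Apply this lemma to a progression modulo $dW$, and use Mertens' theorem. Uniformly in $d$, we get
\begin{equation}\label{fl}
\#\{n\in\mathcal S:d\mid n+h_i\}\approx\frac x{dW}\Big(\frac{e^{-\gamma}}{\eta B}\Big)^3,
\end{equation}
where $\gamma$ is Euler's constant.

For $n\in\mathcal S$, the only nonzero terms of \eqref{weight} for $\lambda_{R_1}$ have $d_2=d_3=1$, with $d_1$ equal to $1$ or a prime. So, putting $\Gamma(t)=\int_{t_1\ge t}R_1\ge0$, we have for each $i$
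\[ \lambda_{R_i}(n)=\Gamma(0)-X_i(n),\qquad X_i(n):=\sum_{p\mid n+h_i}\Gamma(\log_xp)\ge0 . \]
Since $|\epsilon_1+\epsilon_2+\epsilon_3|\ge1$, it follows that on $\mathcal S$
\begin{equation}\label{signs}
\Big|\sum_i\epsilon_i\lambda_{R_i}\Big|\ge\Gamma(0)-X_1-X_2-X_3 .
\end{equation}
By \eqref{four}, $\Gamma(0)\approx\frac{23}{16}\eta^3$. By \eqref{fl} and \eqref{four}, the mean of $X_i$ on $\mathcal S$ is
\[ \approx\int_\eta^{2\eta}\Gamma(t)\,\frac{dt}t\le\frac1\eta\int_\eta^{2\eta}\Gamma(t)\,dt\approx\frac7{60}\eta^3 . \]
As $\frac{23}{16}-\frac{21}{60}=\frac{87}{80}>1$, the mean of the right side of \eqref{signs} on $\mathcal S$ eventually exceeds $\eta^3$. Cauchy--Schwarz and \eqref{fl} now give
\[ \Big\|\sum_i\epsilon_i\lambda_{R_i}\Big\|^2\ge\eta^6\|\one_{\mathcal S}\|^2\approx e^{-3\gamma}\eta^3>\frac{\eta^3}6 . \]
This contradicts \eqref{refl} and \eqref{upper}.\qed

\section{Admissible tuples}\label{tuples}

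The triple $(0,2,6)$ is admissible, so Theorem \ref{dhl}(c) gives part (xii) of Theorem \ref{main}.

Next consider the $54$ integers
\begin{align*}
&0,4,10,18,24,28,30,40,54,58,60,70,72,82,84,88,94,102,108,112,114,\\
&118,124,130,132,138,142,150,154,160,168,172,174,180,184,192,198,202,\\
&208,214,220,222,228,234,238,240,244,250,252,258,262,264,268,270.
\end{align*}
They are admissible, since they miss the following classes:
\[
\begin{array}{c|cccccccccccccccc}
p&2&3&5&7&11&13&17&19&23&29&31&37&41&43&47&53\\\hline
\text{class}&1&2&1&1&1&9&8&14&6&13&7&15&14&14&2&20
\end{array}
\]
Thus $H(54)\le270$, and deleting the first four entries gives $H(50)\le246$. Theorem \ref{dhl}(b) now gives (i) and (vii). On GEH it gives $H_2\le246$, which implies (xiii).

Finally, let $k\ge1000$ and $X=2k\log k$. The first $k$ primes above $k$ form an admissible tuple. We have $\pi(X)>X/\log X$ for $X\ge17$ by \cite{rs}, and $\log X\le\frac32\log k$. Hence $\pi(X)>4k/3\ge k+\pi(k)$, and so
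\[ H(k)\le2k\log k\qquad(k\ge1000). \]
Since $600/157=4-28/157$, Theorem \ref{dhl}(a) gives (vi) and (xi) with effective constants. Taking $k=\lceil e^{4m+1}\rceil$ gives
\[ H_2<1.5\cdot10^5,\qquad H_3<1.2\cdot10^7,\qquad H_4<8.3\cdot10^8,\qquad H_5<5.6\cdot10^{10}, \]
which imply (ii)--(v). On EH, taking $k=\lceil e^{2m+1}\rceil$ gives
\[ H_3<1.6\cdot10^4,\qquad H_4<1.5\cdot10^5,\qquad H_5<1.4\cdot10^6, \]
which imply (viii)--(x). This proves Theorem \ref{main}.\qed

\begin{thebibliography}{99}
\bibitem{bombieri} E. Bombieri, The asymptotic sieve, \emph{Rend. Accad. Naz. XL} (5) 1/2 (1975/76), 243--269.
\bibitem{gpy} D. Goldston, J. Pintz and C. Y{\i}ld{\i}r{\i}m, Primes in tuples I, \emph{Ann. of Math.} 170 (2009), 819--862.
\bibitem{gt} B. Green and T. Tao, Linear equations in primes, \emph{Ann. of Math.} 171 (2010), 1753--1850.
\bibitem{hr} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.
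\bibitem{ik} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem{lewulis} P. Lewulis, Clusters of primes revisited, arXiv:2610.41113.
\bibitem{lima} H. Li and C. Ma, On admissible tuples and prime gaps, arXiv:2612.31565.
\bibitem{maynard} J. Maynard, Small gaps between primes, \emph{Ann. of Math.} 181 (2015), 383--413.
\bibitem{openai} OpenAI, Improved short gaps between primes, preprint, August 2026.
\bibitem{pm8a} D. H. J. Polymath, New equidistribution estimates of Zhang type, \emph{Algebra Number Theory} 8 (2014), 2067--2199.
\bibitem{pm8b} D. H. J. Polymath, Variants of the Selberg sieve, and bounded intervals containing many primes, \emph{Res. Math. Sci.} 1 (2014), Art.~12; arXiv:1407.4897.
\bibitem{roeling} M. P. Roeling, NeuralCert: certified computational discovery of extremal mathematical constructions, arXiv:2609.30296.
\bibitem{rs} J. B. Rosser and L. Schoenfeld, Approximate formulas for some functions of prime numbers, \emph{Illinois J. Math.} 6 (1962), 64--94.
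\bibitem{shiu} P. Shiu, A Brun--Titchmarsh theorem for multiplicative functions, \emph{J. Reine Angew. Math.} 313 (1980), 161--170.
\bibitem{stadlmann} J. Stadlmann, Bounded gaps between primes, arXiv:2608.31126.
\bibitem{zhang} Y. Zhang, Bounded gaps between primes, \emph{Ann. of Math.} 179 (2014), 1121--1174.
\end{thebibliography}

\end{document}
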